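\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newcommand{\one}{\mathbf{1}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\omega}
\newcommand{\onu}{\overline{\nu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

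\numberwithin{equation}{section}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Total indicators and genuine quasi-Hopf algebras]{Total Indicators of Higher Order and Genuine Quasi-Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the total Frobenius-Schur indicator of a module $V$ over a semisimple quasi-Hopf algebra $H$ to a sequence of gauge invariants $\tau_n(V)$, $n\ge 1$. We prove that $H$ is gauge equivalent to a Hopf algebra if, and only if, $\tau_n(V)\ge\dim\Sym^nV$ for all $n$ and $V$. For $n=1$ this inequality is the necessary condition found by Liu and Ng. It is enough to test the augmentation ideal, whose invariants have a leading term that counts the fiber functors of $\Rep(H)$ with explicit weights. Twisted quantum doubles of elementary abelian groups show that no bounded range of $n$ suffices in all dimensions.
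\end{abstract}

\maketitle

\section{Introduction}

Two finite-dimensional quasi-Hopf algebras over $\BC$ are \emph{gauge equivalent} when their representation categories are monoidally equivalent. A quasi-Hopf algebra $H$ is called \emph{genuine} if its gauge class contains no Hopf algebra. By reconstruction, this means that there is no fiber functor $\Rep(H)\to\Vect_\BC$. When Dijkgraaf, Pasquier and Roche introduced the twisted quantum doubles $D^\w(G)$, they asked whether these are genuine \cite{DPR}. Liu and Ng \cite{LN} raised the general problem of recognizing genuine quasi-Hopf algebras, and approached it through numerical invariants.

Answers are known for particular families. These include commutative twisted doubles \cite{MN,LN}, twisted doubles of cyclic groups \cite{LL}, and Tambara-Yamagami categories \cite{Ta}. For a group-theoretical category, Ostrik \cite{Os} reduced the problem to the existence of a suitable subgroup and $2$-cochain. For a general fusion category, the problem can be restated as the existence of a certain Lagrangian algebra in the center \cite{DMNO}. These last two results describe the structure that has to be found, but they give no invariant which detects it.

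Let $H$ be semisimple, with Frobenius-Schur exponent $N$. The invariant of \cite{LN} is the \emph{total indicator} $\onu(V)=\sum_{i=1}^N\nu_i(V)$ of an $H$-module $V$, the sum of its higher Frobenius-Schur indicators over one period. Let $K(V)$ be the object of the center of $\Rep(H)$ induced from $V$, and let $K_0(V)$ be the part of $K(V)$ on which the twist is the identity. By \cite[Prop.~2.3]{LN}, which rests on the indicator formula of \cite{NS},
\begin{equation}\label{eq:LN}
\frac{\dim H}{N}\,\onu(V)=\dim K_0(V).
\end{equation}
Liu and Ng proved that this number is at least $\dim V$ when $H$ is a Hopf algebra \cite[Thm.~B]{LN}. They showed that positivity of $\onu$ characterizes the Hopf algebras among commutative twisted doubles, and that it does not do so in general.

In this paper we complete their necessary condition to a necessary and sufficient one. The braid group on $n$ strands acts on $K_0(V)^{\ot n}$. We define the \emph{total indicator of order $n$}, denoted by $\tau_n(V)$, as the dimension of the space of coinvariants. Thus $\tau_1(V)$ is the number \eqref{eq:LN}, and each $\tau_n(V)$ is the corank of a matrix built from the structure constants of $H$. The growth of this sequence is governed by module categories. For a semisimple module category $\MM$ over $\Rep(H)$, let $t_\MM(V)$ be the trace of $V$ on the Grothendieck group of $\MM$.

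\begin{mainA}
Let $H$ be a semisimple quasi-Hopf algebra over $\BC$ and $V\in\Rep(H)$. Let $\kappa$ be the maximum of $t_\MM(V)$ over all indecomposable semisimple module categories $\MM$. If $\kappa=0$, then $\tau_n(V)=0$ for large $n$. If $\kappa\ge1$, there is a constant $C$ such that
$$
\binom{n+\kappa-1}{n}\le\tau_n(V)\le C\,n^{\kappa-1}\quad\text{for all }n\ge1.
$$
\end{mainA}

Our main result is the following criterion. We write $H^+$ for the kernel of the counit, $H_\FF$ for the Hopf algebra reconstructed from a fiber functor $\FF$, and $G(H_\FF)$ for its group of group-like elements.

\begin{mainB}
Let $H$ be a semisimple quasi-Hopf algebra over $\BC$ with $\dim H\ge2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is gauge equivalent to a Hopf algebra.
\item[(ii)] $\tau_n(V)\ge\dim\Sym^nV$ for all $n\ge1$ and all $V\in\Rep(H)$.
\item[(iii)] $\tau_n(H^+)\ge\dim\Sym^nH^+$ for infinitely many $n$.
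\end{enumerate}
Moreover, whether or not these conditions hold,
\begin{equation}\label{eq:mass}
\mu(H):=\lim_{n\to\infty}\frac{\tau_n(H^+)}{\dim\Sym^nH^+}=\sum_{\FF}\frac{\dim H}{|G(H_\FF)|},
\end{equation}
where $\FF$ runs over the isomorphism classes of fiber functors of $\Rep(H)$.
\end{mainB}

So $\mu(H)$ is a non-negative integer, and it vanishes exactly when $H$ is genuine. In each dimension, a single inequality of sufficiently high order decides the matter (Corollary \ref{c:finite}). This order cannot be chosen independently of the dimension, even for twisted doubles.

\begin{mainC}
Fix $n\ge1$. For an alternating trilinear form $T$ on $G=\BF_5^m$, let $\w_T=e^{2\pi iT/5}$. As $m\to\infty$, the proportion of forms $T$ with both of the following properties tends to $1$:
\begin{enumerate}
\item[(i)] $D^{\w_T}(G)$ is genuine.
\item[(ii)] $\tau_j(V)\ge\dim\Sym^jV$ for all $j\le n$ and all $V\in\Rep(D^{\w_T}(G))$.
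\end{enumerate}
\end{mainC}

In particular, the characterization \cite[Thm.~4.1]{LN} does not extend to noncommutative twisted doubles of abelian groups. Total indicators were also proposed in \cite{LN} as an approach to Kashina's conjecture that the exponent of a semisimple Hopf algebra divides its dimension. We do not settle that conjecture; see \cite{Li} for the group-theoretical case.

The sequence $\tau_n(V)$ is the Hilbert function of the free commutative algebra on $K_0(V)$, and we study this algebra through its spectrum. The model is the ring of components of Hurwitz spaces \cite{EVW}, whose spectrum and growth were studied by Seguin \cite{Se1,Se2}; see also \cite{BM}. There the role of our module categories is played by subgroups. The finiteness theorem we need is of the kind studied for quantum commutative algebras by Cohen and Westreich \cite{CW}, and for Hopf actions on PI algebras by Eryashkin \cite{Er1,Er2} and Etingof \cite{Et}. The use of polynomial identities is borrowed from that line of work, and the counting argument which produces an identity goes back to Regev \cite{Re}. Sums over Lagrangian algebras weighted by their automorphism groups also occur in physics, for closed surfaces of large genus \cite{Ba}.

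Section 2 contains the definitions and the facts about \'etale algebras that we use. Theorems A and B are proved in Sections 3 and 4. Section 5 treats twisted quantum doubles and proves Theorem C.

\section{Total indicators of higher order}

We work over $\BC$. Let $H$ be a semisimple quasi-Hopf algebra of dimension $d$. The fusion category $\CC=\Rep(H)$ carries the spherical structure for which pivotal dimensions are ordinary dimensions \cite{ENO}. Its center $\ZZ$ is a modular category, with braiding $c$ and twist $\theta$. We write $F:\ZZ\to\CC$ for the forgetful functor, $K$ for its two-sided adjoint, and $\dim X=\dim F(X)$. Module categories are finite and semisimple, and associativity constraints are suppressed.

We allow infinite direct sums of objects of $\ZZ$, and call an object \emph{finite} if it lies in $\ZZ$ itself. Every subobject is a direct summand. For finite $Y$, the functor $\Hom(Y,-)$ is exact and commutes with direct sums. The elements of $\Hom(\one,X)$ are called the \emph{invariants} of $X$.

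An algebra $A$ with multiplication $m$ is \emph{commutative} if $m\circ c_{A,A}=m$. For subobjects $I,I'$ of $A$, let $II'$ be the image of $I\ot I'$ under $m$. If $A$ is commutative, then $II'=I'I$, so one-sided ideals are two-sided. In this case the invariants of $A$ form a commutative ring, and each $\Hom(Y,A)$ is a module over it. For an ideal $\mathfrak a$ of this ring, semisimplicity gives
\begin{equation}\label{eq:reynolds}
\Hom(Y,\mathfrak aA)=\mathfrak a\Hom(Y,A).
\end{equation}

For $X\in\ZZ$, let $c_i$ denote the braiding of the factors $i$ and $i+1$ of $X^{\ot n}$, and set
$$
S^n(X)=X^{\ot n}\Big/\sum_{i=1}^{n-1}\im(c_i-\id),\qquad S(X)=\bigoplus_{n\ge0}S^n(X).
$$
Then $S(X)$ is a graded commutative algebra. Each morphism $f$ from $X$ to a commutative algebra $A$ extends uniquely to an algebra map $\tilde f:S(X)\to A$. If $\theta_X=\id$, then the twist of $X^{\ot n}$ is the action of a braid, so $\theta_{S(X)}=\id$. A decomposition $X=X_1\oplus\dots\oplus X_r$ refines the grading to components $S^{\mathbf n}(X)$ indexed by $\mathbf n=(n_1,\dots,n_r)$.

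\begin{definition}
For $V\in\CC$, let $K_0(V)$ be the kernel of $\theta-\id$ on $K(V)$. The \emph{total indicator of order $n$} of $V$ is $\tau_n(V)=\dim S^n(K_0(V))$.
\end{definition}

A monoidal equivalence between representation categories of semisimple quasi-Hopf algebras preserves dimensions, and hence the spherical structures. Therefore the $\tau_n$ are gauge invariants.

A finite commutative algebra $B$ is \emph{connected \'etale} if it is separable and $\dim\Hom(\one,B)=1$. Its category of modules is then semisimple, and $B$ is a simple $B$-module. A module $M$ with action $\rho$ is \emph{local} if $\rho\circ c_{B,M}\circ c_{M,B}=\rho$. We use the following results of \cite{KO,DMNO,ENO}.

\begin{theorem}\label{t:etale}
\begin{enumerate}
\item[(i)] Let $B$ be a finite commutative algebra with $\dim\Hom(\one,B)=1$ and $\theta_B=\id$. If the pairing $B\ot B\to B\to\one$ is non-degenerate, then $B$ is connected \'etale.
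\item[(ii)] The local modules of a connected \'etale algebra $B$ form a fusion category of Frobenius-Perron dimension $(d/\dim B)^2$. One calls $B$ \emph{Lagrangian} if $\dim B=d$. In that case every local module is a direct sum of copies of $B$.
\item[(iii)] For an indecomposable $\CC$-module category $\MM$, let $B_\MM$ be the image of the unit under the right adjoint of $\ZZ\to\Fun_\CC(\MM,\MM)$. Then $\MM\mapsto B_\MM$ is a bijection from equivalence classes of indecomposable module categories to isomorphism classes of Lagrangian algebras. These sets are finite.
\item[(iv)] Every connected \'etale algebra in $\ZZ$ is a subalgebra of a Lagrangian algebra.
\end{enumerate}
\end{theorem}

Statement (i) is \cite[Thm.~3.3]{KO}, since $\dim B\ne0$. Statements (ii) and (iii) are \cite[Cor.~3.32, Prop.~4.8]{DMNO} and \cite[Cor.~2.35]{ENO}. For (iv), the category of local $B$-modules is Witt equivalent to $\ZZ$, so it is a Drinfeld center \cite[Props.~5.4, 5.8]{DMNO}. It therefore contains a Lagrangian algebra. By \cite[Prop.~3.16]{DMNO}, this is a connected \'etale algebra in $\ZZ$ which contains $B$, and its dimension is $d$.

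\begin{lemma}\label{l:trace}
Let $\MM$ be an indecomposable module category. Then $\theta_{B_\MM}=\id$, and for $V\in\CC$,
$$
\dim\Hom(K_0(V),B_\MM)=\dim\Hom_\CC(V,F(B_\MM))=t_\MM(V).
$$
In particular, $t_\MM(H^+)=d-\rank\MM$.
\end{lemma}
\begin{proof}
The fusion category $\Fun_\CC(\MM,\MM)$ has Frobenius-Perron dimension $d$, so it has a spherical structure with positive dimensions \cite[Props.~8.23, 8.24]{ENO}. Such a structure is unique, so the identification of the center of this category with $\ZZ$ respects the spherical structures. The object induced from the unit has trivial twist \cite[Lem.~3.3]{LN}, and thus $\theta_{B_\MM}=\id$. Hence $\Hom(K_0(V),B_\MM)=\Hom(K(V),B_\MM)$, which gives the first equality.

The action functor $\alpha:\CC\to\End(\MM)$ is a $\CC$-bimodule functor, and so is its right adjoint $\alpha^r$. The adjunction lifts to the centers of these two bimodule categories, which are $\ZZ$ and $\Fun_\CC(\MM,\MM)$. Thus $F(B_\MM)\cong\alpha^r(\id_\MM)$ (cf.\ \cite{Sh}), and
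$$
\Hom_\CC(V,F(B_\MM))\cong\bigoplus_{M\in\Irr(\MM)}\Hom_\MM(V\ot M,M).
$$
This is the second equality. Finally, $H\cong\one\oplus H^+$, while $t_\MM(H)=\dim B_\MM=d$ and $t_\MM(\one)=\rank\MM$.
\end{proof}

Isomorphism classes of fiber functors $\FF$ correspond to equivalence classes of module categories of rank one. We use $\FF$ also for the module category. Note that $t_\FF(V)=\dim V$.

\begin{lemma}\label{l:aut}
Let $\FF$ be a fiber functor and $B=B_\FF$.
\begin{enumerate}
\item[(i)] The group $\Aut(B)$ of algebra automorphisms of $B$ in $\ZZ$ has order $|G(H_\FF)|$. Its non-identity elements have trace $0$ on $B$.
\item[(ii)] $\dim\Hom(Y,B)\le\dim Y$ for all $Y\in\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=H_\FF$ and identify $\ZZ$ with $\Rep(D)$, where $D=L'\bowtie L$ is the Drinfeld double and $L'=(L^*)^{\mathrm{cop}}$. The functor in Theorem \ref{t:etale}(iii) is restriction to $L'$. Hence $\Hom(Y,B)=\Hom_{L'}(Y,\BC)$, which proves (ii).

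The algebra $B$ is dual to the right $D$-module coalgebra $Q=D/L'^+D$. The natural map $L\to Q$ is an isomorphism of right $L$-module coalgebras. So an automorphism of $Q$ is left multiplication on $L$ by the image of $1$, which is group-like. Conversely, each $g\in G(L)$ normalizes $L'^+$ in $D$, so left multiplication by $g$ is an automorphism of $Q$. Since $L$ is free over $\BC[G(L)]$ by \cite{NZ}, this map has trace $0$ when $g\ne1$.
\end{proof}

\section{Proof of Theorem A}

We first show that $S(X)$ is finite over its invariants. Recall two facts about a finitely generated $\BC$-algebra satisfying a polynomial identity. Its simple modules are finite-dimensional \cite[Thm.~13.10.3]{MR}, and its Jacobson radical is nilpotent \cite{Br}.

\begin{lemma}\label{l:nil}
Let $X\in\ZZ$ and let $A$ be a quotient algebra of $S(X)$. If $I$ is an ideal of $A$ with $\Hom(\one,I)=0$, then $I$ is nilpotent.
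\end{lemma}
\begin{proof}
Let $P=\bigoplus_{Y\in\Irr(\ZZ)}Y$. For a subobject $J$ of $A$, put $E(J)=\Hom(P,P\ot J)$. Then $E=E(A)$ is the endomorphism algebra of the right $A$-module $P\ot A$, with product $ab=(\id\ot m)(a\ot\id)b$. This module is a compact projective generator. Hence $M\mapsto\Hom(P,M)$ is an equivalence from right $A$-modules to right $E$-modules.

We claim that
\begin{equation}\label{eq:EJ}
E(JJ')=E(J)E(J')
\end{equation}
for all subobjects $J,J'$. It suffices to consider finite $J$. Write $\id_{P\ot J}=\sum a_ip_i$ with $a_i:P\to P\ot J$ and $p_i:P\ot J\to P$. An element of $E(JJ')$ has the form $(\id\ot m)g$ with $g:P\to P\ot J\ot J'$. It equals $\sum a_ib_i$, where $b_i=(p_i\ot\id)g\in E(J')$. This proves \eqref{eq:EJ}. Since $A$ is generated by the image of $X$, it follows that $E$ is a finitely generated algebra.

Next we show that $E$ satisfies a polynomial identity. Put $Q=P^*\ot P$. By duality, each $a\in E$ corresponds to a morphism $\hat a:Q\to A$, and
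$$
a_1\cdots a_n=\bigl(\id_P\ot m_n(\hat a_1\ot\dots\ot\hat a_n)\bigr)\circ\delta.
$$
Here $m_n$ is the $n$-fold product, and $\delta:P\to P\ot Q^{\ot n}$ is built from coevaluations and does not depend on the $a_i$. The map $m_n$ is invariant under braids, and the braiding is natural. So for each permutation $\sigma$ there is a braid $\beta_\sigma$ such that
$$
a_{\sigma(1)}\cdots a_{\sigma(n)}=\bigl(\id_P\ot m_n(\hat a_1\ot\dots\ot\hat a_n)\bigr)\circ\delta_\sigma,\qquad\delta_\sigma=(\id_P\ot\beta_\sigma)\delta.
$$
The $n!$ morphisms $\delta_\sigma$ lie in a space of dimension at most $(\dim P)^{2n+2}$. For large $n$ they are linearly dependent, and a dependence is a multilinear identity of $E$.

Now let $L$ be a simple right $E$-module. It is finite-dimensional, so $L=\Hom(P,M)$ for a finite $A$-module $M$, with action $\rho$. It is a direct summand of the finite-dimensional $E$-module
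$$
L'=\bigoplus_{W\in\Irr(\ZZ)}\Hom(P,W\ot M)^{\oplus\dim W}.
$$
We claim that every $a\in E(I)$ has trace $0$ on $L'$. Only the diagonal components $a_Y:Y\to Y\ot I$ of $a$ contribute to this trace. Let $a_Y':Y^*\to I\ot Y^*$ correspond to $a_Y$ by duality. Under the isomorphism $\Hom(Y,W\ot M)\cong\Hom(W^*,M\ot Y^*)$, the action of $a_Y$ becomes composition with
$$
a_Y^\sharp=(\rho\ot\id_{Y^*})(\id_M\ot a_Y')\in\End(M\ot Y^*).
$$
Summing over $W$ with the weights $\dim W$, we see that $a_Y$ contributes the pivotal trace of $a_Y^\sharp$. This vanishes, because the partial trace of $a_Y'$ over $Y^*$ lies in $\Hom(\one,I)=0$.

The claim applies to all powers of $a$, so $a$ is nilpotent on $L'$, and hence on $L$. Thus the image of $E(I)$ in the simple algebra $\End_\BC(L)$ is a nil ideal, and it is zero. Therefore $E(I)$ lies in the Jacobson radical of $E$. By \eqref{eq:EJ}, $E(I^k)=E(I)^k=0$ for some $k$. Since $\one$ is a summand of $P$, we conclude that $I^k=0$.
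\end{proof}

For the rest of this section, fix $X\in\ZZ$ with $\theta_X=\id$. Write $S=S(X)$, $S_n=S^n(X)$ and $R=\Hom(\one,S)=\bigoplus_nR_n$.

\begin{proposition}\label{p:finite}
The algebra $R$ is finitely generated, and $\Hom(Y,S)$ is a finitely generated $R$-module for every $Y\in\ZZ$.
\end{proposition}
\begin{proof}
Let $R_+=\bigoplus_{n>0}R_n$. By \eqref{eq:reynolds}, the positive part of $S/R_+S$ has no non-zero invariants. It is nilpotent by Lemma \ref{l:nil}, so $S_k=\sum_{i=1}^kR_iS_{k-i}$ for some $k$. Since $S_n=S_kS_{n-k}$, we get $S_n=\sum_{i=1}^kR_iS_{n-i}$ for all $n\ge k$. Therefore $\Hom(Y,S)$ is generated by its components of degree less than $k$ as a module over the subalgebra generated by $R_1,\dots,R_k$. Taking $Y=\one$ shows that $R$ is finitely generated.
\end{proof}

\begin{lemma}\label{l:points}
Let $\fm$ be a maximal ideal of $R$. Then $S$ has a unique maximal ideal $J$ containing $\fm S$. Some power of $J$ lies in $\fm S$, and $S/J$ is a connected \'etale algebra.
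\end{lemma}
\begin{proof}
By \eqref{eq:reynolds} and Proposition \ref{p:finite}, the algebra $S/\fm S$ is finite, and its invariants are the multiples of the unit. Hence its proper ideals have no non-zero invariants, and neither does their sum $J/\fm S$. This sum is the unique maximal ideal, and it is nilpotent by Lemma \ref{l:nil}. For $B=S/J$, the kernel of the pairing $B\ot B\to B\to\one$ is a proper ideal, so it is zero. Since $\theta_B=\id$, Theorem \ref{t:etale}(i) applies.
\end{proof}

For an indecomposable module category $\MM$, regard $U_\MM=\Hom(X,B_\MM)$ as an affine space, with coordinate ring $\OO(U_\MM)=\Sym U_\MM^*$. The canonical morphism $X\to B_\MM\ot U_\MM^*$ extends to a map of graded commutative algebras
$$
\Phi_\MM:S\to B_\MM\ot\OO(U_\MM),
$$
whose value at $f\in U_\MM$ is $\tilde f$. On invariants it defines a morphism of varieties $\pi_\MM:U_\MM\to\Spec R$. Here and below we consider closed points only. By Lemma \ref{l:points} and Theorem \ref{t:etale}(iv), every point of $\Spec R$ comes from an algebra map from $S$ to some $B_\MM$. Hence
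\begin{equation}\label{eq:cover}
\Spec R=\bigcup_\MM\pi_\MM(U_\MM),
\end{equation}
and this union is finite.

\begin{lemma}\label{l:onto}
The map $B_\MM\ot S\to B_\MM\ot\OO(U_\MM)$ obtained from $\Phi_\MM$ by multiplication is surjective. Consequently, if $X=X_1\oplus\dots\oplus X_r$, then
$$
\dim S^{\mathbf n}(X)\ge\prod_{i=1}^r\dim\Sym^{n_i}\Hom(X_i,B_\MM).
$$
\end{lemma}
\begin{proof}
We omit the subscript $\MM$. Since $B$ is a simple $B$-module, a proper submodule of $B\ot U^*$ is killed by evaluation at some non-zero $f\in U$. But evaluation at $f$ takes $\Phi|_X$ to $f$. Therefore $B\cdot\Phi(X)=B\ot U^*$. By commutativity,
$$
B\cdot\Phi(S_n)=(B\cdot\Phi(X))^n=B\ot\Sym^nU^*.
$$
This proves surjectivity. The map respects the refined gradings, and comparing dimensions gives the inequality.
\end{proof}

We will use a standard consequence of graded Noether normalization. If the support of a finitely generated graded $R$-module has dimension at most $k$, then its component of degree $n$ has dimension $O(n^{k-1})$. For $k\le0$ the module is finite-dimensional.

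\begin{proof}[Proof of Theorem A]
Take $X=K_0(V)$. By Lemma \ref{l:trace}, $\dim U_\MM=t_\MM(V)$. The lower bound is Lemma \ref{l:onto} for a module category with $t_\MM(V)=\kappa$. By \eqref{eq:cover}, $\dim\Spec R\le\kappa$. Since
\begin{equation}\label{eq:sum}
\tau_n(V)=\sum_{Y\in\Irr(\ZZ)}\dim Y\cdot\dim\Hom(Y,S_n),
\end{equation}
the remaining assertions follow from Proposition \ref{p:finite}.
\end{proof}

\section{Proof of Theorem B}

We now take $d\ge2$ and $X=K_0(H^+)$, and keep the notation of Section 3. By Lemma \ref{l:trace},
\begin{equation}\label{eq:dimU}
\dim U_\MM=d-\rank\MM.
\end{equation}
So the spaces $U_\MM$ of dimension $d-1$ are exactly those attached to fiber functors. To obtain the leading term of $\tau_n(H^+)$, we determine the structure of $S$ at their general points.

For a fiber functor $\FF$, let $U_\FF^\circ$ be the set of those $f\in U_\FF$ for which $\tilde f:S\to B_\FF$ is surjective. The group $G_\FF=\Aut(B_\FF)$ acts linearly on $U_\FF$ by composition, and it acts freely on $U_\FF^\circ$.

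\begin{lemma}\label{l:generic}
The set $U_\FF^\circ$ contains a non-empty Zariski open subset of $U_\FF$.
\end{lemma}
\begin{proof}
Write $B_\FF=\one\oplus B^+$, and let $Y$ be a simple subobject of $B^+$. Since $\dim\Hom_\CC(\one,F(B_\FF))=t_\FF(\one)=1$, the module $F(Y)$ has no trivial summand. As $\theta_Y=\id$, we find
$$
\dim\Hom(X,Y)=\dim\Hom_\CC(H^+,F(Y))=\dim Y.
$$
By Lemma \ref{l:aut}(ii), the multiplicity of $Y$ in $X$ is thus at least its multiplicity in $B^+$. So there is a surjection $X\to B^+$. The maps $f$ whose projection to $B^+$ is surjective form a non-empty open set, and they all lie in $U_\FF^\circ$.
\end{proof}

\begin{lemma}\label{l:local}
Let $f\in U_\FF^\circ$ and $J=\ker\tilde f$, and let $\fn\subset\OO(U_\FF)$ be the maximal ideal of the point $f$. For every $i\ge1$, the map $\Phi_\FF$ induces an isomorphism
$$
S/J^i\xrightarrow{\ \cong\ }B_\FF\ot\OO(U_\FF)/\fn^i.
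$$
\end{lemma}
\begin{proof}
We omit the subscript $\FF$ and identify $S/J$ with $B$. The $B$-module $J/J^2$ is local because $S$ is commutative. By Theorem \ref{t:etale}(ii), $J/J^2=B\ot W$, where $W=\Hom(\one,J/J^2)$. The map $\Phi$ induces a linear map $\varphi:W\to\fn/\fn^2=U^*$. We show that its transpose
$$
\varphi^*:U\to W^*=\Hom_B(J/J^2,B)
$$
is bijective.

Let $B[\epsilon]=B\ot\BC[\epsilon]/(\epsilon^2)$. The algebra maps $S\to B[\epsilon]$ lifting $\tilde f$ are the extensions of the morphisms $f+\epsilon u$ with $u\in U$. The restriction of such a map to $J$ is $\epsilon\varphi^*(u)$. Since $B$ is separable, its Hochschild cohomology with coefficients in any bimodule vanishes in positive degrees. We use this in degrees $1$ and $2$.

If $\varphi^*(u)=0$, the lift factors through $B$ and defines a derivation $B\to B$. This derivation is inner, hence zero, and so $u=0$. Next, the square-zero extension $S/J^2\to B$ splits, so $S/J^2\cong B\ltimes J/J^2$. Any $h\in\Hom_B(J/J^2,B)$ therefore defines a lift $S\to B[\epsilon]$ whose restriction to $J$ is $\epsilon h$. Thus $\varphi^*$ is bijective, and so is $\varphi$.

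The commutative algebra $\gr_JS=\bigoplus_iJ^i/J^{i+1}$ is generated by $B$ and the space of invariants $W$. We obtain maps
$$
B\ot\Sym W\longrightarrow\gr_JS\xrightarrow{\ \gr\Phi\ }B\ot\Sym(\fn/\fn^2).
$$
The first is surjective, and the composite is the isomorphism induced by $\varphi$. Hence $\gr\Phi$ is an isomorphism, and the lemma follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first prove \eqref{eq:mass}. Choose one fiber functor in each isomorphism class, and form the graded algebra
$$
S'=\prod_\FF\bigl(B_\FF\ot\OO(U_\FF)\bigr)^{G_\FF}.
$$
If $H$ is genuine, then $S'=0$. The canonical morphism $X\to B_\FF\ot U_\FF^*$ is $G_\FF$-invariant, so the maps $\Phi_\FF$ combine to give $\Phi:S\to S'$. By Lemma \ref{l:aut}(i) and \eqref{eq:dimU},
\begin{equation}\label{eq:Sprime}
\begin{split}
\dim S'_n&=\sum_\FF\frac1{|G_\FF|}\sum_{g\in G_\FF}\Tr(g|B_\FF)\Tr(g|\Sym^nU_\FF^*)\\
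&=\binom{n+d-2}{n}\sum_\FF\frac{d}{|G(H_\FF)|}.
\end{split}
\end{equation}

Fix $Y\in\Irr(\ZZ)$. By Lemma \ref{l:onto}, the $R$-module $\Hom(Y,B_\FF)\ot\OO(U_\FF)$ is a quotient of $\Hom(Y,B_\FF\ot S)\cong\Hom(B_\FF^*\ot Y,S)$. It is therefore finitely generated. In particular, $\OO(U_\FF)$ is finite over $R$, and
$$
\Phi_Y:\Hom(Y,S)\to\Hom(Y,S')
$$
is a map of finitely generated graded $R$-modules.

Let $\Sigma\subset\Spec R$ be the closure of the union of the sets $\pi_\MM(U_\MM)$ with $\rank\MM>1$ and the sets $\pi_\FF(U_\FF\setminus U_\FF^\circ)$. By \eqref{eq:dimU} and Lemma \ref{l:generic}, $\dim\Sigma\le d-2$. We claim that $\Phi_Y$ becomes an isomorphism after completion at any point $\fm\notin\Sigma$.

By \eqref{eq:cover}, $\fm=\pi_\FF(f)$ for some $\FF$ and some $f\in U_\FF^\circ$. The ideal $J=\ker\tilde f$ is maximal and contains $\fm S$, so it is the ideal of Lemma \ref{l:points}. Suppose that also $\fm=\pi_{\FF'}(f')$. Then $f'\in U_{\FF'}^\circ$, and $\tilde f'$ has the same kernel $J$. Hence $B_{\FF'}\cong S/J\cong B_\FF$. It follows that $\FF'=\FF$ and $f'\in G_\FF f$. So the points of $\bigsqcup_{\FF'}U_{\FF'}$ above $\fm$ form the single free orbit $G_\FF f$. The completion of $\Hom(Y,S')$ at $\fm$ is therefore
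$$
\Bigl(\prod_{g\in G_\FF}\Hom(Y,B_\FF)\ot\widehat\OO_{gf}\Bigr)^{G_\FF}\cong\Hom(Y,B_\FF)\ot\widehat\OO_f,
$$
where $\widehat\OO_f$ is the completed local ring of $U_\FF$ at $f$. On the other hand, $J^k\subset\fm S\subset J$ for some $k$. So the completion of $\Hom(Y,S)$ is $\varprojlim_i\Hom(Y,S/J^i)$. The claim now follows from Lemma \ref{l:local}.

Thus the kernel and cokernel of $\Phi_Y$ are supported on $\Sigma$. Their components of degree $n$ have dimension $O(n^{d-3})$. Combining this with \eqref{eq:sum} and \eqref{eq:Sprime}, we obtain
$$
\tau_n(H^+)=\binom{n+d-2}{n}\sum_\FF\frac{d}{|G(H_\FF)|}+O(n^{d-3}).
$$
The binomial coefficient is $\dim\Sym^nH^+$, a polynomial in $n$ of degree $d-2$. This proves \eqref{eq:mass}.

If (i) holds, there is a fiber functor $\FF$, and $t_\FF(V)=\dim V$. Then (ii) follows from the lower bound in Theorem A. Clearly (ii) implies (iii). If (iii) holds, then $\mu(H)\ge1$, so the sum in \eqref{eq:mass} is not empty. This gives (i).
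\end{proof}

Each term of \eqref{eq:mass} is an integer by \cite{NZ}. We also obtain a test by a single inequality.

\begin{corollary}\label{c:finite}
For every $d\ge2$ there is an integer $n_0(d)$ with the following property. For any fixed $n\ge n_0(d)$, a semisimple quasi-Hopf algebra $H$ of dimension $d$ is genuine if, and only if,
$$
\tau_n(H^+)<\binom{n+d-2}{n}.
$$
\end{corollary}
\begin{proof}
If $H$ is not genuine, the inequality fails for all $n$. If $H$ is genuine, it holds for all large $n$, because $\mu(H)=0$. There are only finitely many fusion categories of a given Frobenius-Perron dimension \cite{ENO}, so the threshold can be chosen to depend only on $d$.
\end{proof}

The proof gives no explicit value of $n_0(d)$. Theorem C shows that these numbers are unbounded.

\begin{example}
Consider the four $8$-dimensional quasi-Hopf algebras of \cite[Ex.~3.6]{LN}. They are the Kac algebra, its twisted version, and the group algebras of the dihedral and quaternion groups. Their representation categories have $1$, $0$, $3$ and $1$ fiber functors respectively \cite{Ta}. In each case the reconstructed Hopf algebra is isomorphic to the original one, and the Kac algebra has four group-like elements. So the values of $\mu$ are $2$, $0$, $3$ and $1$.
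\end{example}

\section{Twisted quantum doubles}

In this section $G=\BF_5^m$, written additively, and $T\in\bigwedge^3G^*$ is an alternating trilinear form. The function $\w_T=e^{2\pi iT/5}$ is a normalized $3$-cocycle. Its alternation is $\w_T^6=\w_T$, and on an abelian group the alternation of a coboundary is trivial. So $\w_T$ is a coboundary only if $T=0$. The same holds for forms on any $\BF_5$-space.

We say that $T$ is \emph{solvable} on a subspace $G'\subset G$ if there is a linear map $l:G'\to G$ such that
\begin{equation}\label{eq:solve}
T(x+lx,\,y+ly,\,z+lz)=T(lx,ly,lz)\quad\text{for all }x,y,z\in G'.
\end{equation}

\begin{lemma}\label{l:double}
Let $H=D^{\w_T}(G)$.
\begin{enumerate}
\item[(i)] $H$ is gauge equivalent to a Hopf algebra if, and only if, $T$ is solvable on $G$.
\item[(ii)] If $T$ is solvable on every subspace of dimension at most $n$, then $\tau_j(V)\ge\dim\Sym^jV$ for all $j\le n$ and all $V\in\Rep(H)$.
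\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta\subset G\times G$ be the diagonal, and put $\tilde T=p_1^*T-p_2^*T$. By \cite[Sect.~3]{Os}, $\Rep(H)$ is equivalent to the category of $\BC[\Delta]$-bimodules in the category of $(G\times G)$-graded spaces with associator $\w_{\tilde T}$. A simple object is supported on one coset of $\Delta$. It thus has a \emph{degree} in $G$, defined by the map $(g_1,g_2)\mapsto g_1-g_2$.

Suppose that $l$ satisfies \eqref{eq:solve}, and let $L=\{(x+lx,lx)\mid x\in G'\}$. Then $\tilde T|_L=0$ and $L\cap\Delta=0$. The $(\BC[\Delta],\BC[L])$-bimodules form an indecomposable module category $\MM$. It has exactly one simple object for each coset of $\Delta+L$ \cite[Thm.~3.1, Prop.~3.1]{Os}. Let $V$ be simple with degree in $G'$, and let $M\in\Irr(\MM)$. Then $V\ot M$ has the same support as $M$, so it is a multiple of $M$. By comparing Frobenius-Perron dimensions, the multiplicity is $\dim V$. Hence
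\begin{equation}\label{eq:tM}
t_\MM(V)\ge\dim V.
\end{equation}

(i) If $G'=G$, then $\MM$ has rank one. Conversely, by \cite[Cor.~3.2]{Os}, a fiber functor yields a subgroup $L$ with $L+\Delta=G\times G$ on which $\w_{\tilde T}$ is a coboundary. Then $\tilde T|_L=0$. A linear section of the degree map $L\to G$ has the form $x\mapsto(x+lx,lx)$, and this $l$ satisfies \eqref{eq:solve}.

(ii) Write $V=V_1\oplus\dots\oplus V_r$ with each $V_i$ simple, so that $K_0(V)=\bigoplus_iK_0(V_i)$. Let $\mathbf j=(j_1,\dots,j_r)$ have sum $j\le n$. The degrees of the $V_i$ with $j_i>0$ span a subspace $G'$ of dimension at most $n$. Apply Lemmas \ref{l:trace} and \ref{l:onto} to a module category $\MM$ attached to $G'$ as above. By \eqref{eq:tM},
$$
\dim S^{\mathbf j}(K_0(V))\ge\prod_{i=1}^r\dim\Sym^{j_i}V_i.
$$
Summing over $\mathbf j$ gives the assertion.
\end{proof}

\begin{lemma}\label{l:rare}
The proportion of forms $T$ which are solvable on $G$ tends to $0$ as $m\to\infty$.
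\end{lemma}
\begin{proof}
Fix $l\in\End(G)$. We claim that there is a subspace $G_1$ of dimension at least $m/5$ such that either
\begin{enumerate}
\item[(a)] $\dim(G_1+lG_1)=2\dim G_1$, or
\item[(b)] $l$ acts on $G_1$ as a scalar $\lambda$.
\end{enumerate}
Choose a subspace which is maximal with property (a). Let $k$ be its dimension, and let $W$ be its sum with its image under $l$. We may assume that $k<m/5$. By maximality, $lx\in W+\BF_5x$ for every $x\notin W$. Let $G_2$ be a complement of $W$. Every non-zero vector is an eigenvector of the composite $G_2\xrightarrow{l}G\to G/W\cong G_2$, so this composite is a scalar $\lambda$. Then $(l-\lambda)G_2\subset W$. The kernel of $l-\lambda$ on $G_2$ has dimension at least $m-4k>m/5$, which proves the claim.

Consider the linear map
$$
\textstyle\bigwedge^3G^*\to\bigwedge^3G_1^*,\qquad T\mapsto\bigl((1+l)^*T-l^*T\bigr)\big|_{G_1}.
$$
In case (a) it is surjective, because $1+l$ and $l$ embed $G_1$ as independent subspaces of $G$. In case (b) it is restriction multiplied by $(1+\lambda)^3-\lambda^3$. This scalar is not zero, since cubing is injective on $\BF_5$. So in both cases the forms satisfying \eqref{eq:solve} for the given $l$ lie in a subspace of codimension at least $\binom{\lceil m/5\rceil}{3}$. There are $5^{m^2}$ choices of $l$, and the lemma follows.
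\end{proof}

\begin{lemma}\label{l:localsolve}
Let $m>8n^2+4n$. Suppose that the bilinear form $T(x,-,-)$ has rank at least $m/4$ for every non-zero $x\in G$. Then $T$ is solvable on every subspace $G'$ of dimension $r\le n$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $G'$, and look for $l$ in the form $lx_i=w_i-\frac12x_i$. Then \eqref{eq:solve} is equivalent to the equations
\begin{equation}\label{eq:ijk}
T(x_i,w_j,w_k)-T(x_j,w_i,w_k)=-T(w_i,w_j,x_k)-\tfrac14T(x_i,x_j,x_k)
\end{equation}
for $i<j<k$. We choose $w_1,\dots,w_r$ in turn so that these equations hold and the linear forms $T(x_a,w_b,-)$ are linearly independent.

Suppose that $w_1,\dots,w_{k-1}$ have been chosen. Let $\Lambda$ be the span of the forms $T(x_a,w_b,-)$ with $a\le r$ and $b<k$, so $\dim\Lambda\le r^2$. For $i<j<k$, the left sides of \eqref{eq:ijk} are independent linear functions of $w_k$, and the right sides are already determined. These equations therefore have at least $5^{m-r^2}$ solutions $w_k$.

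Independence fails at this step only if $T(x,w_k,-)\in\Lambda$ for some non-zero $x\in G'$. For a given $x$, this confines $w_k$ to a subspace of codimension at least $m/4-r^2$. So at most $5^{r+3m/4+r^2}$ vectors are excluded. This is less than $5^{m-r^2}$ by the assumption on $m$, and a suitable $w_k$ exists.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemmas \ref{l:double}(i) and \ref{l:rare}, the proportion of forms with property (i) tends to $1$. For (ii), fix $x\ne0$. As $T$ varies, $T(x,-,-)$ is uniformly distributed among the $5^{(m-1)(m-2)/2}$ alternating forms on $G/\BF_5x$. An alternating form of rank less than $m/4$ is a sum of $\lfloor m/8\rfloor$ wedge products of two linear forms, so there are at most $5^{m^2/4}$ of them. Hence the proportion of forms $T$ which violate the rank hypothesis of Lemma \ref{l:localsolve} is at most
$$
5^{\,m+m^2/4-(m-1)(m-2)/2},
$$
which tends to $0$. For large $m$, all other forms have property (ii), by Lemmas \ref{l:localsolve} and \ref{l:double}(ii).
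\end{proof}

\end{document}
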